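# The sharp separation scale for the eigenvalues of a quasiperiodic Jacobi matrix is 1/(N log N)

Claude

*Autonomous unpublished manuscript*

**Abstract.** Binder and Voda considered $N\times N$ analytic quasiperiodic Jacobi matrices with positive Lyapunov exponent. They proved that, outside small sets of frequencies and energies and for all phases, the eigenvalues are separated by $N^{-1}(\log N)^{-p}$ for every $p>15$. They asked whether $p<1$ is possible. We prove the estimate for every $p>1$, with smaller exceptional sets, and we show that it fails for every $p\le 1$. The logarithm comes from the boundary: all but $O(\log N)$ of the eigenvalues in question obey a separation bound of order $1/N$.

## 1. Introduction

Let $a:\mathbb T\to\mathbb R$ and $b:\mathbb T\to\mathbb C$ be real analytic, with $b\not\equiv0$. Zeros of $b$ are allowed. Put $a_k=a(x+k\omega)$, $b_k=b(x+k\omega)$, and
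$$(H(x,\omega)\phi)(k)=-b_{k+1}\phi(k+1)-\overline{b_k}\,\phi(k-1)+a_k\phi(k).$$
Let $H_\Lambda$ be the restriction to an interval $\Lambda\subset\mathbb Z$, and let $H_N=H_{[0,N-1]}$, with eigenvalues $\lambda^{(N)}_1\le\dots\le\lambda^{(N)}_N$. For $c>0$ and $\alpha>1$ let
$$\mathbb T_{c,\alpha}=\{\omega:\ \|n\omega\|\ge c\,n^{-1}(\log n)^{-\alpha}\text{ for all }n\ge2\}.$$

As in [BV2], we assume that the Lyapunov exponent satisfies $L(\omega,E)>\gamma>0$ on a product $\Omega^0\times\mathcal E^0$ of open intervals. We may take $\mathcal E^0$ bounded. Set
$$\mathcal D=\Omega^0\cap\mathbb T_{c,\alpha},\qquad P=\mathcal D\times\mathcal E^0,\qquad \Sigma=\{(\omega,E)\in P: E\in\operatorname{spec}H(x,\omega)\}.$$
The set $\Sigma$ does not depend on $x$. Lebesgue measure is denoted by $|\cdot|$.

### Previous results

In the Schrödinger case $b\equiv1$, Goldstein and Schlag [GS] proved separation by $\exp(-(\log N)^A)$ outside small sets of frequencies and energies.

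Binder and Voda [BV2, Theorem 7.8] proved the following for $p>15$ and large $N$. There are sets $\Omega_N$ and $\mathcal E_{N,\omega}$ such that, for all $\omega\in\mathcal D\setminus\Omega_N$ and all $x\in\mathbb T$,
$$\lambda_j^{(N)}(x,\omega)\in\mathcal E^0\setminus\mathcal E_{N,\omega}\ \Longrightarrow\ \min_{k\ne j}\big|\lambda_j^{(N)}(x,\omega)-\lambda_k^{(N)}(x,\omega)\big|\ge\frac1{N(\log N)^p}.\tag{1}$$
Their sets satisfy
$$|\Omega_N|\lesssim e^{-(\log\log\log N)^2/20},\qquad|\mathcal E_{N,\omega}|\lesssim(\log\log N)^{-1/10},$$
and have complexity $O(N^2(\log N)^p)$ and $O(N(\log N)^6)$ respectively. They ask whether the correct estimate has $p<1$, and they suggest that it should be $o(1/N)$ outside a small exceptional set of eigenvalues.

Later separation estimates concern other settings: several frequencies [GSV], the almost Mathieu operator [DGSV], and selected scales at a fixed frequency [HSY]. To my knowledge, $p>15$ has remained the best known range in (1).

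### New results

Let $B_N(\sigma)\subset\mathbb T\times\mathbb R$ be the set of $(\omega,E)$ such that, for some $x$,

- $E$ is an eigenvalue of $H_N(x,\omega)$, and
- $H_N(x,\omega)$ has at least two eigenvalues in $[E-\sigma,E+\sigma]$.

Eigenvalues are always counted with multiplicity. The compact set $B_N(\sigma)$ is exactly what must be removed to obtain separation greater than $\sigma$ for all phases.

Constants $C,C_0,C_1,\dots$ depend only on $a,b,c,\alpha,\gamma,\mathcal E^0$. Put $\varepsilon_N=(\log\log N)^6/\log N$.

**Theorem 1.**

(a) *For all large $N$ and all $\sigma>0$,*
$$|B_N(\sigma)\cap P|\le C(\sigma N\log N+\varepsilon_N).$$

(b) *For every $\delta>0$,*
$$\liminf_{N\to\infty}\Big|B_N\Big(\frac{\delta}{N\log N}\Big)\cap\Sigma\Big|\ge\frac{\delta}{C+\delta}\,|\Sigma| .$$

Thus, when $|\Sigma|>0$, both the scale $1/(N\log N)$ and the linear dependence on small $\delta$ are sharp. For $b\equiv1$, we have $|\Sigma|>0$ as soon as the spectrum meets $\mathcal E^0$ for a positive-measure set of $\omega\in\mathcal D$ [DGSV, Theorem H].

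**Corollary 2.** *Let $1<p<2$ and let $N$ be large. Then (1) holds with*
$$|\Omega_N|,\ |\mathcal E_{N,\omega}|\le C(\log N)^{-(p-1)/2}.$$
*The two sets are unions of at most $CN^2(\log N)^{(p+1)/2}$ and $CN(\log N)^{(p+1)/2}$ intervals respectively. In particular, (1) holds for every $p>1$.*

*If $|\Sigma|>0$ and $p\le1$, then (1) cannot hold with $|\Omega_N|\to0$ and $\sup_\omega|\mathcal E_{N,\omega}|\to0$.*

The $o(1/N)$ prediction does become true once logarithmically many eigenvalues are discarded.

**Theorem 3.** *For large $N$ and $0<\delta\le1$ there is a set $Y$ with $|Y|\le C(\delta+\varepsilon_N)$ and the following property. For every $\omega\in\mathcal D$ and every $x$, all but $C\log N$ of the eigenvalues $E$ of $H_N(x,\omega)$ with $(\omega,E)\in P\setminus Y$ are at distance greater than $\delta/N$ from all other eigenvalues of $H_N(x,\omega)$.*

For Schrödinger operators, the hypothesis on the Lyapunov exponent can be dropped.

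**Theorem 4.** *Let $b\equiv1$, let $a$ be any real analytic function, and let*
$$\Sigma_+=\{(\omega,E):E\in\operatorname{spec}H(0,\omega),\ L(\omega,E)>0\}.$$
*If $\sigma_NN\log N\to0$, then $|B_N(\sigma_N)|\to0$. If $\sigma_NN\log N\to\infty$ and $\sigma_NN\to0$, then $|B_N(\sigma_N)\,\triangle\,\Sigma_+|\to0$.*

Like the theorem of [BV2], these results remove or average over frequencies. They make no claim about one prescribed $\omega$.

### Method

The scheme of eliminating resonances, then localizing, then separating eigenvalues comes from [GS, BV2]. So does the use of slopes to obtain transversality in $\omega$; see also [BG]. Three ingredients are new.

1. We estimate resonances between two boxes with no logarithmic loss. The area formula and Jensen's formula replace polynomial approximation and Bézout's theorem.
2. We count each resonance with the multiplicity obtained by sliding the boxes.
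3. For the lower bound, we cut one localized eigenfunction at a number of places proportional to $\log N$. The resulting boundary states are distinguishable at resolution $1/N$, and their resonances with the bulk are essentially uncorrelated.

## 2. Preliminaries

Fix $C_0\ge1$ with $\|\partial_xH_r\|\le C_0$ and $\|\partial_\omega H_r\|\le C_0r$. The eigenvalues obey the corresponding Lipschitz bounds. We freely identify $H_{[m,m+r-1]}(x,\omega)$ with $H_r(x+m\omega,\omega)$. Recall that if $\|(H_\Lambda-E)u\|\le\epsilon\|u\|$ on a $k$-dimensional subspace, then $H_\Lambda$ has at least $k$ eigenvalues within $\epsilon$ of $E$.

Theorems 1 and 3 use only one non-elementary input.

**(G)** *Let $(\omega,E)\in P$ and $\ell\ge C$. If $\operatorname{dist}(E,\operatorname{spec}H_\ell(x,\omega))\ge e^{-4\sqrt\ell}$, then*
$$|(H_\ell(x,\omega)-E)^{-1}(j,k)|\le\exp(-\gamma|j-k|+\ell^{2/3}).$$

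This follows from three statements in [BV2], which rest on the large deviation theorem of [BV1]. Let $f=\det(H_\ell-E)$ and $L^a=L+\int\log|b|$, and let $L^a_\ell$ be the finite-scale version of $L^a$.

- Proposition 2.10: if $K\gg1$ and $\log|f|\le\ell L^a-K(\log\ell)^C$, then $\operatorname{dist}(E,\operatorname{spec}H_\ell)\le C\ell^{-1}e^{-K}$.
- Lemma 2.11: if $K'>(\log\ell)^C$ and $\log|f|\ge\ell L^a_\ell-K'/2$, then $|(H_\ell-E)^{-1}(j,k)|\le e^{-\gamma|j-k|+K'}$.
- Lemma A.3: $0\le\ell(L_\ell^a-L^a)\le C(\log\ell)^2$.

Taking $K=4\sqrt\ell$ and $K'=\ell^{2/3}$ gives (G).

We also use the following elementary fact.

**(D)** *Let $\epsilon>0$, $M\ge M_0(\epsilon,c,\alpha)$ and $\omega\in\mathbb T_{c,\alpha}$. There is an integer $q\in[M^{1-\epsilon},M]$ such that the points $k\omega$, $0\le k<q$, lie within $1/q$ of the points $j/q$, $0\le j<q$, in some order.*

Indeed, Dirichlet's theorem gives a reduced fraction $p/q$ with $q\le M$ and $|q\omega-p|\le1/M$. The Diophantine condition forces $q\ge M^{1-\epsilon}$.

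## 3. Resonances between two boxes

This section uses neither positivity of $L$ nor an arithmetic condition.

**Lemma 3.1.** *Let $r,r'\le\ell\le|n|$ and $e^{-\ell}\le s\le1$. Write $\lambda_j=\lambda_j^{(r)}(x,\omega)$, $\mu_k=\lambda^{(r')}_k(x+n\omega,\omega)$, and*
$$\Phi_{jk}=\big(|\partial_x\lambda_j|+|\partial_x\mu_k|-4C_0\ell/|n|\big)_+ .$$
*Then*
$$\sum_{j,k}\iint_{\mathbb T^2}\Phi_{jk}\,\mathbf 1_{\{|\lambda_j-\mu_k|\le s\}}\,dx\,d\omega\le Cs\ell^2 .$$

*Proof.* The substitution $x\mapsto x-n\omega$ interchanges the two boxes and replaces $n$ by $-n$. It therefore suffices to prove the bound with $(|\partial_x\mu_k|-2C_0\ell/|n|)_+$ in place of $\Phi_{jk}$.

Put $g_{jk}=\mu_k-\lambda_j$. Almost everywhere,
$$|\partial_\omega g_{jk}|\ge|n|\,|\partial_x\mu_k|-2C_0\ell.$$
By the area formula in $\omega$, the quantity to be estimated is at most
$$\frac1{|n|}\int_{\mathbb T}\int_{-s}^sZ(x,t)\,dt\,dx,\qquad Z(x,t)=\#\{(j,k,\omega):g_{jk}(x,\omega)=t\}.\tag{2}$$

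Fix $x$ and $t$, and consider
$$F(\omega)=\prod_{j,k}(g_{jk}-t)=\det\big(I\otimes H_{r'}(x+n\omega,\omega)-H_r(x,\omega)\otimes I-t\big).$$
Each factor is Lipschitz, so $Z(x,t)$ is at most the number of zeros of $F$ on $\mathbb T$, counted with multiplicity.

Let $a,b,\bar b$ extend holomorphically to $|\operatorname{Im}z|\le\rho$, with $\rho\le1$. Then $F$ extends to $|\operatorname{Im}\omega|\le\rho/(2|n|)$, where $|F|\le e^{C\ell^2}$. By Jensen's formula, $F$ has at most $(C\ell^2-\log|F(u)|)/\log2$ zeros within $\rho/(4|n|)$ of a real point $u$. Integrating over $u$ gives
$$Z(x,t)\le C'|n|\int_{\mathbb T}\big(C\ell^2-\log|F(\omega)|\big)\,d\omega .\tag{3}$$

It remains to bound $\log|F|$ from below on average. For real $g$,
$$\frac1{2s}\int_{-s}^s\log|g-t|\,dt\ge\log|g-is|-C.$$
To see this, scale to $s=1$. The difference of the two logarithmic terms is then continuous in $g$ and tends to $0$ at infinity.

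For real $\mu$, the corner entry of $(H_r-\mu+is)^{-1}$ has modulus at most $1/s$. By Cramer's rule,
$$|\det(H_r-\mu+is)|\ge s\,|b_1\cdots b_{r-1}|.$$
Applying this with $\mu=\mu_k$ for each $k$, we obtain
$$\frac1{2s}\int_{-s}^s\log|F(\omega)|\,dt\ge r'\Big(\log s+\sum_{m=1}^{r-1}\log|b_m|\Big)-C\ell^2 .$$
Since $\log|b|\in L^1(\mathbb T)$ and $\log s\ge-\ell$, the $x$-integral of the right side is at least $-C\ell^2$. Together with (2) and (3), this proves the lemma. ∎

**Proposition 3.2.** *Let $\ell\le Q$ and $e^{-\ell}\le s\le1/(4Q)$. There are a set $W\subset\mathbb T\times\mathbb R$ and functions $T_{r,r',n}(\omega,E)\ge0$, defined for $r,r'\le\ell$ and $|n|\ge Q$, such that*
$$|W|\le C\ell^3/Q,\qquad\iint T_{r,r',n}\,d\omega\,dE\le Cs\ell^2,$$
*and the following holds. If $(\omega,E)\notin W$, and $\nu$ points $x$ with mutual distances greater than $sQ$ satisfy*
$$\operatorname{dist}(E,\operatorname{spec}H_r(x,\omega))\le s,\qquad\operatorname{dist}(E,\operatorname{spec}H_{r'}(x+n\omega,\omega))\le s,\tag{4}$$
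*then $T_{r,r',n}(\omega,E)\ge\nu$.*

*Proof.* Put $\eta=sQ/(8C_0\ell)$ and
$$S_r(\omega,E)=\{x:\operatorname{dist}(E,\operatorname{spec}H_r(x,\omega))\le2s\}.$$
Let $W$ be the set where $|S_r|\ge\eta$ for some $r\le\ell$. Since $\int|S_r|\,dE\le4s\ell$, we have $|W|\le4s\ell^2/\eta\le C\ell^3/Q$.

Define
$$T_{r,r',n}=\frac2s\sum_{j,k}\int_{\mathbb T}\Phi_{jk}\,\mathbf 1_{\{|\lambda_j-E|\le2s,\ |\mu_k-E|\le2s\}}\,dx .$$
Integrating in $E$ and applying Lemma 3.1 with $4s$ gives the integral bound.

Let $x$ satisfy (4), and choose $j,k$ with $|\lambda_j-E|\le s$ and $|\mu_k-E|\le s$. Move $x$ to the right until one of these two quantities first equals $2s$. Since $(\omega,E)\notin W$, this happens within distance $\eta$. On the resulting arc,
$$\int\Phi_{jk}\,dx\ge s-4C_0\ell\eta/Q=s/2.$$
The arcs starting from the $\nu$ given points are disjoint, so $T_{r,r',n}\ge\nu$. ∎

## 4. Localization

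The scales $R,R_0,R_1$ are powers of $2$ that exceed a large constant. We also allow $R_1=\infty$. Put $\ell_R=\lceil(\log R)^2\rceil$ and $c_1=\gamma/8$.

Given $(x,\omega,E)$, call a site $m$ **$R$-resonant** if some interval $I\ni m$ with $|I|\le\ell_R$ satisfies
$$\operatorname{dist}(E,\operatorname{spec}H_I(x,\omega))\le R^{-3}.$$
Let $X_R\subset\mathbb T\times\mathbb R$ be the set of $(\omega,E)$ such that, for some $x$, the site $0$ is $R$-resonant and one of the following holds:

(i) some $m$ with $R\le|m|\le100R$ is $R$-resonant;

(ii) $x+m\omega$ is within $R^{-3}$ of a zero of $b$ for some $|m|\le100R$.

Let $\tilde X_R$ be the $R^{-5}$-neighbourhood of $X_R$ in the maximum metric.

**Lemma 4.1.** $|\tilde X_R|\le C(\log R)^6/R$.

*Proof.* Changing $\omega$ and $E$ by $R^{-5}$ changes all the distances involved by $O(R^{-4})$. So points of $\tilde X_R$ satisfy the defining conditions with $s=2R^{-3}$ in place of $R^{-3}$.

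In case (i), (4) holds for some $r,r'\le\ell_R$ and $R/2\le|n|\le101R$. Proposition 3.2 with $Q=R/2$ bounds the measure of such points by $C\ell_R^3/R+CRs\ell_R^4$.

In case (ii), $E$ is within $Cs$ of an eigenvalue of $H_r(z+k\omega,\omega)$, where $b(z)=0$, $r\le\ell_R$ and $|k|\le101R$. Such points have measure at most $CRs\ell_R^2$. ∎

Call $(\omega,E)\in P$ **$(R_0,R_1)$-good** if it lies in no $X_R$ with $R_0\le R\le R_1$. By Lemma 4.1 and Borel–Cantelli, almost every point of $P$ is $(R_0,\infty)$-good for some $R_0$.

**Lemma 4.2.** *If $(\omega,E)\in P\setminus X_R$ and $m$ is $R$-resonant, then*
$$\prod_{|k-m|\le100R}\min(1,|b_k|)\ge e^{-CR}.$$
*Consequently, within this window, the three-term recurrence at any energy in $\mathcal E^0$ magnifies initial data and inhomogeneous terms by at most $e^{CR}$, in either direction.*

*Proof.* By analyticity,
$$-\log\min(1,|b(y)|)\le C+C\sum_{b(z)=0}\log\|y-z\|^{-1}.$$
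Take $q\in[\sqrt R,R]$ from (D), and split the window into $O(R/q)$ blocks of at most $q$ consecutive sites. Every orbit point in the window is at distance at least $R^{-3}$ from the zeros of $b$. By (D), each block therefore contributes at most $C(q+\log R)\le C'q$ to the sum of logarithms. This proves the product bound.

One step of the recurrence costs a factor at most $C/\min(1,|b_k|)$, which gives the second claim. ∎

**Lemma 4.3.** *Let $(\omega,E)$ be $(R_0,R_1)$-good, and let $E'\in\mathcal E^0$ satisfy $|E'-E|\le R_1^{-3}/2$. Let $\Lambda$ be a finite interval or $\mathbb Z$, and let $\psi$ be a bounded solution of $H_\Lambda(x,\omega)\psi=E'\psi$. Suppose that $m$ is a **peak** of $\psi$, meaning*
$$|\psi(m)|=\sup_{|k-m|\le R_1}|\psi(k)|>0.$$
*Then:*

(a) *$m$ is $R$-resonant for $(x,\omega,E)$ at every finite scale $R\in[R_0,R_1]$.*

(b) *If $t=|k-m|\in[2R_0,50R_1]$, then $|\psi(k)|\le e^{-c_1t}\max_{|i-m|\le2t}|\psi(i)|$.*

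*Proof.* Suppose $k\in\Lambda$ is not $R$-resonant, and write $\ell=\ell_R$. Then $|\Lambda|>\ell$, since otherwise $I=\Lambda$ would make $k$ resonant. Choose an interval $I\subset\Lambda$ of length $\ell$ that contains $k$ and has $\operatorname{dist}(k,\Lambda\setminus I)\ge\ell/3$. We have
$$\operatorname{dist}(E',\operatorname{spec}H_I)\ge R^{-3}/2\ge e^{-4\sqrt\ell}.$$
The vector $(H_I-E')(\psi|_I)$ is supported at the endpoints of $I$ that are adjacent to $\Lambda\setminus I$. Hence (G) gives
$$|\psi(k)|\le e^{-\gamma\ell/4}\max_{|i-k|\le\ell}|\psi(i)|.\tag{5}$$
This is impossible at a peak, which proves (a).

For (b), choose $R\in[R_0,R_1]$ with $2R\le t\le50R$. Every site within $t/2$ of $k$ is at distance between $R$ and $75R$ from $m$. By (a) and the definition of $X_R$, none of these sites is $R$-resonant. Now iterate (5) $\lfloor t/(2\ell)\rfloor+1$ times. ∎

In particular, suppose $(\omega,E)$ is $(R_0,\infty)$-good, $H_\Lambda\psi=E\psi$, and $|\psi|$ attains its maximum at $m$. Then
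$$|\psi(k)|\le e^{-c_1|k-m|}|\psi(m)|\qquad\text{for }|k-m|\ge2R_0.\tag{6}$$

The next lemma is a version of the principle that close eigenvalues in one dimension must come from distant places. Compare [FSW, Lemma 4.1], [GS] and [K].

**Lemma 4.4.** *There is a constant $C_1$ with the following property. Let $(\omega,E)$ be $(R_0,R_1)$-good, with $R_1<\infty$, and let $|\Lambda|\le e^{c_1R_1}$. Let $\psi_1,\psi_2$ be orthogonal eigenvectors of $H_\Lambda(x,\omega)$, normalized by $\|\psi_i\|_\infty=|\psi_i(m_i)|=1$. Suppose their eigenvalues $E_i\in\mathcal E^0$ satisfy*
$$|E_i-E|\le\min\big(R_1^{-3}/2,\ e^{-C_1R_0}\big).$$
*Then one of the following holds:*

(A) *$|m_1-m_2|\ge R_1$;*

(B) *$\psi_1$ has a peak $m'$ with $|m'-m_1|\ge2R_1$ and $|\psi_1(m')|>e^{-2c_1R_1}$.*

*Proof.* Suppose both fail, and write $m=m_1$. By Lemma 4.3(a) and condition (i) in the definition of $X_R$, we have $|m-m_2|<R_0$.

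We claim that $|\psi_1|\le e^{-2c_1R_1}$ on $\{|k-m|\ge2R_1\}$. Otherwise, by Lemma 4.3(b), the maximum of $|\psi_1|$ over this set is attained at distance more than $50R_1$ from $m$. That point is a peak, so (B) would hold.

Let $J=\{k\in\Lambda:|k-m|<2R_0\}$. The claim and Lemma 4.3(b) give
$$\sum_{k\notin J}|\psi_1(k)|\le\tfrac1{10},\qquad\|\psi_1\|_{\ell^1}\le5R_0.$$

Conjugating by a diagonal unitary, we may replace each $b_k$ by $|b_k|$. We may also assume $\psi_1(m)=1$. Put $\tau=\psi_2(m)$, $u=\psi_2-\tau\psi_1$ and $\epsilon=e^{-C_1R_0}$, and extend all vectors by zero outside $\Lambda$. Then $u(m)=0$, and Green's identity gives
$$|b_{m+1}u(m+1)|=|E_1-E_2|\,\Big|\sum_{k\le m}\psi_1(k)\psi_2(k)\Big|\le10R_0\epsilon .$$
Moreover $\|(H_\Lambda-E_2)u\|_\infty\le2\epsilon$. By Lemma 4.2 with $R=R_0$, if $C_1$ is large enough then
$$|u|\le e^{CR_0}\epsilon\le\frac1{100R_0}\quad\text{on }J.$$
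Evaluating at $m_2\in J$ gives $|\tau|\ge0.99$. Therefore
$$|\langle\psi_1,\psi_2\rangle|\ge0.99-0.05-0.1>0,$$
which contradicts orthogonality. ∎

**Corollary 4.5.** *Let $(\omega,E)$ be $(R_0,\infty)$-good. For all sufficiently large $M$, all $x$, and all $|\Lambda|\le M$, the matrix $H_\Lambda(x,\omega)$ has at most one eigenvalue within $M^{-4}$ of $E$.*

*Proof.* Apply Lemma 4.4 with $R_1\in[M,2M)$. Neither alternative fits inside $\Lambda$. ∎

## 5. The upper bounds

In Theorem 1(a) and Theorem 3 (where $\sigma=\delta/N$) we may assume $N^{-2}\le\sigma\le N^{-1}$. Smaller $\sigma$ follows by monotonicity, and Theorem 1(a) is trivial for larger $\sigma$.

Let $R_0$ and $R_1$ be the largest powers of $2$ with $e^{C_1R_0}\le N$ and $R_1\le N^{1/6}$. Let $\ell=4\lceil A\log N\rceil$, where the constant $A\ge1$ is so large that $\ell/4\ge2R_0$ and $e^{-c_1\ell/4}\le N^{-3}$.

Apply Proposition 3.2 with $Q=R_1/2$ and $s=(C_0+3)\sigma$, and write $T_n=T_{\ell,\ell,n}$. Put
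$$X=W\ \cup\bigcup_{R\ge R_0}\tilde X_R\ \cup\ \{(\omega,E):\operatorname{dist}(E,\partial\mathcal E^0)\le2\sigma\}.$$
Since $R_0\asymp\log N$, Lemma 4.1 gives $|X|\le C\varepsilon_N$.

We use the following terms for a site $m\in[0,N-1]$.

- Its **core** is $[m-\ell/4,m+\ell/4]\cap[0,N-1]$.
- A **window** for $m$ is a subinterval of $[0,N-1]$ of length $\ell$ that contains the core.
- The site is **interior** if its distance from both ends of $[0,N-1]$ is at least $\ell$.

Every site has a window, and an interior site has $\ell/2$ windows.

Suppose $(\omega,E)$ is $(R_0,R_1)$-good. Let $m$ be a peak of an eigenvector of $H_N(x,\omega)$ whose eigenvalue lies in $\mathcal E^0\cap[E-\sigma,E+\sigma]$. By Lemma 4.3(b), truncating this eigenvector to the core creates a relative error $O(N^{-3})$ in the eigenvalue equation. Hence
$$\operatorname{dist}(E,\operatorname{spec}H_I(x,\omega))\le2\sigma\tag{7}$$
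for every interval $I\subset[0,N-1]$ containing the core.

### Proof of Theorem 1(a)

We bound a larger set. Let $\tilde B$ consist of all $(\omega',E')$ with $|\omega'-\omega|\le\sigma/N$ and $|E'-E|\le\sigma$ for some $(\omega,E)\in B_N(\sigma)\cap P$.

Let $(\omega',E')\in\tilde B\setminus X$. Since $\sigma<R_1^{-5}$, the corresponding point $(\omega,E)$ is $(R_0,R_1)$-good. Also $[E-\sigma,E+\sigma]\subset\mathcal E^0$. Let $x$ be a phase witnessing $(\omega,E)\in B_N(\sigma)$. Lemma 4.4 produces two peaks $m<m'$ with $m'-m\ge R_1$, and (7) applies to both.

Take windows for $m$ and $m'$, with left endpoints $i$ and $i+n$. Then $Q\le n\le N$. By (7) and the Lipschitz bounds, the phase $x+i\omega'$ satisfies (4) at $(\omega',E')$. Thus $T_n(\omega',E')\ge1$.

If one of the peaks is interior, sliding its window gives $\ell/2$ different values of $n$. If neither is interior, the peaks are near opposite ends, so $n\ge N-3\ell$. Consequently
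$$\tilde B\subset X\cup\Big\{\sum_{Q\le n\le N}T_n\ge\frac\ell2\Big\}\cup\Big\{\sum_{N-3\ell\le n\le N}T_n\ge1\Big\}.$$
Markov's inequality gives
$$|\tilde B|\le C(\varepsilon_N+Ns\ell+s\ell^3)\le C(\varepsilon_N+\sigma N\log N).\tag{8}$$
This proves Theorem 1(a). ∎

We record one more consequence. When a peak is interior, the truncated eigenvector also shows that $\operatorname{dist}(E,\operatorname{spec}H(x,\omega))\le2\sigma$. The remaining cases have measure at most $C(\varepsilon_N+s\ell^3)$. The sets
$$\{(\omega,E)\in P:0<\operatorname{dist}(E,\operatorname{spec}H(0,\omega))\le2/N\}$$
decrease to the empty set. Hence
$$|(B_N(1/N)\cap P)\setminus\Sigma|\to0.\tag{9}$$

### Proof of Corollary 2

Let $1<p<2$, $\sigma=N^{-1}(\log N)^{-p}$ and $\vartheta=(\log N)^{-(p-1)/2}$. Partition $\mathbb T\times\mathbb R$ by a grid whose cells have width in $[\sigma/(2N),\sigma/N]$ and height $\sigma$. Mark the cells that meet $B_N(\sigma)\cap P$. They lie in $\tilde B$, so by (8) their total area is at most $C\vartheta^2$.

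Let $\Omega_N$ be the union of the bases of those columns whose marked cells have total height greater than $\vartheta$. For $\omega\notin\Omega_N$, let $\mathcal E_{N,\omega}$ be the section of the marked cells over $\omega$. Then (1) holds, $|\Omega_N|\le C\vartheta$ and $|\mathcal E_{N,\omega}|\le\vartheta$. Dividing these measures by the side lengths of the cells gives the interval counts.

For the negative statement, suppose (1) holds for some $p\le1$ with exceptional sets of vanishing measure. By Fubini's theorem, $|B_N(1/(2N\log N))\cap P|\to0$. This contradicts Theorem 1(b), proved in §7. ∎

### Proof of Theorem 3

Put
$$Y=X\cup\Big\{\sum_{Q\le n\le N}T_n\ge\ell^2/4\Big\}.$$
Then $|Y|\le C(\varepsilon_N+N\sigma)$.

Fix $\omega\in\mathcal D$, a phase $x$, and an orthonormal eigenbasis of $H_N(x,\omega)$. For each eigenvector choose a point of maximal modulus, called its centre. Call an eigenvalue $E$ admissible if $(\omega,E)\in P\setminus Y$.

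The eigenvector of an admissible eigenvalue satisfies (6), so at least half of its squared norm lies in the core of its centre. By Parseval's identity on the $O(\ell)$ sites near the ends, at most $C\ell$ admissible eigenvalues have a non-interior centre.

Now let $E$ be admissible with an interior centre, and suppose another eigenvalue $E_2$ lies within $\sigma$ of it. Alternative (B) of Lemma 4.4 is excluded by (6), so the two centres are at least $R_1$ apart.

We claim that the centre of $E_2$ is not interior. Otherwise there are $\ell^2/4$ pairs of windows, with left endpoints $(i,i+n)$. For fixed $n$, the Diophantine condition shows that the phases $x+i\omega$ have mutual distances at least $\ell^{-2}>sQ$. Proposition 3.2 then gives $\sum_nT_n(\omega,E)\ge\ell^2/4$, contrary to admissibility.

The claim has two consequences. First, admissible eigenvalues with interior centres are more than $\sigma$ apart from one another. Second, by (7), any of them that has a neighbour within $\sigma$ lies within $2\sigma$ of an eigenvalue of $H_{[0,2\ell]}$ or $H_{[N-1-2\ell,N-1]}$. So there are at most $C\ell$ of these. ∎

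## 6. Eigenfunctions with opposite slopes

The first lemma turns approximate eigenvalues into exact ones.

**Lemma 6.1.** *There is a set $V_M\subset\mathbb T\times\mathbb R$ with $|V_M|\le2M^{-6}$ and the following property. If $(\omega,E)\notin V_M$ and $\operatorname{dist}(E,\operatorname{spec}H_M(x,\omega))\le M^{-10}$, then $E\in\operatorname{spec}H_M(x',\omega)$ for some $x'$ with $|x'-x|\le M^{-3}$.*

*Proof.* Divide $\mathbb T$ into $M^3$ equal closed arcs. For fixed $\omega$, their images under the $M$ eigenvalue functions are $M^4$ intervals. Remove the energies that lie outside one of these intervals but within $M^{-10}$ of it. ∎

The idea of obtaining opposite slopes from periodicity in $x$ is taken from [GS]; see also [HSY].

**Lemma 6.2.** *For almost every $(\omega,E)\in\Sigma$ there are phases $\theta^\pm$ and unit vectors $\psi^\pm\in\ell^2(\mathbb Z)$ such that*
$$H(\theta^\pm,\omega)\psi^\pm=E\psi^\pm,\qquad\psi^\pm(0)\ne0,\qquad|\psi^\pm(k)|=O(e^{-c_1|k|}),$$
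*and the slopes $v^\pm=\langle\psi^\pm,\partial_xH(\theta^\pm,\omega)\psi^\pm\rangle$ satisfy $v^-<0<v^+$.*

*Proof.* It suffices to treat the set $G$ of $(R_0,\infty)$-good points of $\Sigma$, for fixed $R_0$.

*One eigenfunction.* Let $(\omega,E)\in G$. Choose $\phi\ne0$ with $\|(H-E)\phi\|\le\|\phi\|/M$, and put $\chi_m(k)=(1-|k-m|/M)_+$. Commuting $H$ with $\chi_m$ gives
$$\sum_m\|(H-E)\chi_m\phi\|^2\le CM^{-2}\sum_m\|\chi_m\phi\|^2.$$
So some nonzero $u=\chi_m\phi$ satisfies $\|(H-E)u\|_\infty\le CM^{-1/2}\|u\|_\infty$.

Translate the maximum of $|u|$ to $0$, normalize, and let $M\to\infty$ along a subsequence. We obtain a phase $\theta$ and a solution of $H(\theta,\omega)\psi=E\psi$ with $|\psi(0)|=\|\psi\|_\infty=1$. By (6), it decays exponentially.

*Many crossings.* For $M\ge M_0(R_0)$ and $M/4\le k\le3M/4$, truncating $\psi$ gives
$$\operatorname{dist}(E,\operatorname{spec}H_M(\theta-k\omega,\omega))\le M^{-10}.$$
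The phases $\theta-k\omega$ are $M^{-2}$-separated. So if $(\omega,E)\notin V_M$, there are at least $M/2-1$ **crossings**, that is, pairs $(x,j)$ with $\lambda^{(M)}_j(x,\omega)=E$.

For fixed $\omega$, the eigenvalues are simple and analytic in $x$, except at the finitely many $x$ where an off-diagonal entry vanishes. By Sard's theorem, for almost every $E$ the crossings avoid these points, have nonzero slope, and are finite in number. By periodicity, half of them have positive slope and half have negative slope. Thus there are at least $M/5$ crossings of each sign.

*Discarding bad crossings.* Fix $\tau>0$. Call a crossing bad if its slope has modulus less than $\tau$, or if its unit eigenvector has at least half of its squared norm within $2\sqrt M$ of the ends. By Parseval's identity, for each $x$ at most $C\sqrt M$ eigenvectors are of the second kind. The area formula gives
$$\int\#\{\text{bad crossings at }E\}\,dE\le\tau M+C\sqrt M .$$
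Hence, outside a subset of $G$ of measure at most $5\tau+CM^{-1/2}$, there is a crossing of each sign that is not bad. By (6), the centres of the corresponding eigenvectors are at distance at least $\sqrt M$ from the ends.

By Fatou's lemma, outside a set of measure at most $5\tau$ this happens for infinitely many $M$. Translate the centres to $0$ and pass to a subsequence along which the phases and eigenvectors converge. By (6), the convergence holds in $\ell^2$. The slope of a crossing equals $\langle u,\partial_xH\,u\rangle$, where $u$ is its unit eigenvector, so the limits satisfy $\pm v^\pm\ge\tau$. Finally, let $\tau\to0$. ∎

## 7. Proof of Theorem 1(b)

Fix $\delta>0$ and put $\sigma=\delta/(N\log N)$. Let $\beta>0$ be a small constant, to be fixed in Step 2, such that $\kappa:=c_1\beta/4\le1/10$. Set
$$D=\lfloor\beta\log N\rfloor,\qquad\ell=\lceil(\log N)^2\rceil,\qquad\eta=N^{-3\kappa},\qquad h=N^{-1+\kappa}.$$

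Let $G$ again be the set of $(R_0,\infty)$-good points of $\Sigma$. Almost every $p_0=(\omega_0,E_0)\in\Sigma$ satisfies Lemma 6.2 and, for some $R_0$, belongs to $G$ and is a density point of $G$. Fix such a point, and let $\mathcal Q=I\times J$ be the square of side $h$ centred at $p_0$. We will prove
$$\liminf_{N\to\infty}h^{-2}|B_N(\sigma)\cap\Sigma\cap\mathcal Q|\ge\frac\mu{1+\mu},\qquad\mu=\frac{\beta\delta}{8C_0}.\tag{10}$$

This implies the theorem. Indeed, $\int h^{-2}|S\cap\mathcal Q(p_0)|\,dp_0=|S|$ for any measurable $S$, so we may integrate (10) over $\Sigma$ and apply Fatou's lemma.

Below, $O(\cdot)$, $o(\cdot)$ and the threshold for $N$ may depend on $p_0$ and $\delta$. Constants named $C$ or $C_i$ do not.

### Step 1. Eigenvalue branches

Fix a sign and drop it from the notation. Let $\Lambda=[-d,\ell]$ with $D\le d\le\ell$, and consider the box $|x-\theta|\le\eta$, $|\omega-\omega_0|\le\eta$.

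On this box, $H_\Lambda(x,\omega)$ differs from $H_\Lambda(\theta,\omega_0)$ by $O(\ell\eta)$. By Corollary 4.5, it has at most one eigenvalue within $\frac12(3\ell)^{-4}$ of $E_0$. Since $e^{-c_1D}=O(N^{-4\kappa})$, we also have
$$\|(H_\Lambda(x,\omega)-E_0)\psi|_\Lambda\|=O(\ell\eta).$$
So there is exactly one such eigenvalue $\lambda(x,\omega)$. It is analytic, and it has a unit eigenvector within $O(\ell^5\eta)$ of $\psi$. In particular, that eigenvector attains its maximal modulus at a site $O(1)$.

Put $w=\langle\psi,\partial_\omega H(\theta,\omega_0)\psi\rangle$, which is finite because $\psi$ decays exponentially. First-order perturbation theory gives
$$\nabla\lambda=(v,w)+O(\ell^6\eta)$$
throughout the box.

Since $v\neq0$, $h=o(\eta)$ and $\lambda(\theta,\omega_0)-E_0=O(N^{-4\kappa})=o(\eta)$, the equation $\lambda(\xi,\omega)=E$ has a unique solution $\xi(\omega,E)\in(\theta-\eta,\theta+\eta)$ for each $(\omega,E)\in\mathcal Q$. Implicit differentiation yields
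$$\xi(\omega,E)=\xi(p_0)+\frac{E-E_0-w(\omega-\omega_0)}v+O(h\ell^6\eta).$$
The error is $o(\sigma)$, because $h\eta=N^{-1-2\kappa}$.

For $D<d\le2D$, let $\xi_d$ be this function for the sign $+$ and the interval $[-d,\ell]$, and put $x_d=\xi_d(p_0)$. Let $\zeta$ be the function for the sign $-$ and the interval $[-\ell,\ell]$. Then, uniformly on $\mathcal Q$ and in $d$,
$$\zeta-\xi_d=t(\omega,E)-x_d+o(\sigma).\tag{11}$$
Here $t$ is an affine function that does not depend on $d$, and $\partial_Et=1/v^--1/v^+\ne0$.

### Step 2. Different cuts give different phases

We claim that
$$|x_d-x_{d'}|>1/N\qquad\text{for }D<d<d'\le2D.\tag{12}$$

Suppose not, and work at the phase $x_{d'}$ and the frequency $\omega_0$. Let $u'$ and $u$ be the unit eigenvectors from Step 1 on $[-d',\ell]$ and $[-d,\ell]$. The eigenvalue of $u'$ is $E_0$, and that of $u$ is within $C_0/N$ of $E_0$.

Extend $u$ by zero to $[-d',\ell]$. It then fails the eigenvalue equation only at the site $-d-1$. Pairing that equation with $u'$ gives
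$$|b_{-d}|\,|u(-d)|\,|u'(-d-1)|\le C_0/N.\tag{13}$$

Let $R$ be the power of $2$ in $(D/4,D/2]$. The maximum point $m=O(1)$ of $|u'|$ is $R$-resonant, by Lemma 4.3(a). So Lemma 4.2 applies on a window containing $[-2D,0]$.

Both $|u(0)|$ and $|u'(0)|$ are at least $|\psi^+(0)|/2$. Running the recurrence from the left endpoints to $0$, we see that $|u(-d)|$ and $|u'(-d')|$ are at least $e^{-CD}$. Also $|b_{-d}|\ge e^{-CD}$. By (13),
$$|u'(-d-1)|\le e^{C_2D}N^{-1}|u'(-d')|\le N^{-1/2}|u'(-d')|,$$
where we now require $\beta\le1/(2C_2)$.

This is impossible if $d'=d+1$. If $d'\ge d+2$, the restriction of $u'$ to $[-d',-d-2]$ shows that $H_{[-d',-d-2]}$ has an eigenvalue within $CN^{-1/2}$ of $E_0$. Apply Lemma 4.3(a) to its eigenvector, with both scales equal to $R$. We obtain an $R$-resonant site $m'\in[-2D,-D]$. Since $R\le|m-m'|\le100R$, this puts $p_0$ in $X_R$, a contradiction. This proves (12).

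### Step 3. A criterion for two close eigenvalues

Put $s=\sigma/(4C_0)$. Let $(\omega,E)\in(G\cap\mathcal Q)\setminus V_N$, and suppose
$$\|t(\omega,E)-x_d-n\omega\|\le s\quad\text{for some }D<d\le2D,\ \ \tfrac N4\le n\le\tfrac{3N}4.\tag{14}$$
We show that $(\omega,E)\in B_N(\sigma)$.

Consider $\mathcal H=H_{[-d,N-1-d]}(\xi_d,\omega)$, which is $H_N(\xi_d-d\omega,\omega)$. Let $u$ and $u'$ be the unit eigenvectors of $H_{[-d,\ell]}(\xi_d,\omega)$ and $H_{[-\ell,\ell]}(\zeta,\omega)$ with eigenvalue $E$. Since $(\omega,E)\in G$, estimate (6) shows that $u(\ell)$ and $u'(\pm\ell)$ are $O(e^{-c_1\ell})$.

Extend $u$ and the translate $u''=u'(\cdot-n)$ by zero. By (11) and (14),
$$\|(\mathcal H-E)u\|\le N^{-10},\qquad\|(\mathcal H-E)u''\|\le C_0s+o(\sigma)\le\sigma/3.$$
The two vectors have disjoint supports, and so do their images under $\mathcal H-E$. Hence $\mathcal H$ has two eigenvalues within $\sigma/3$ of $E$.

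By Lemma 6.1, changing the phase by at most $N^{-3}$ makes $E$ an exact eigenvalue. After this change, two eigenvalues are still within $\sigma$ of $E$. Thus $(\omega,E)\in B_N(\sigma)$.

### Step 4. The measure of the set (14)

Let $M$ be the number of integers in $[N/4,N/2]$. For $\omega\in I$ and $y\in\mathbb T$, define
$$F_\omega(y)=\sum_{D<d\le2D}\ \sum_{N/4\le n\le N/2}\mathbf 1_{\{\|y-x_d-n\omega\|\le s\}},\qquad U_\omega=\{F_\omega>0\}.$$
Then $\int F_\omega=2sDM=:\mu_N$, and $\mu_N\to\mu$. Moreover,
$$\int F_\omega^2=\sum_{d,d',n,n'}\big(2s-\|x_d-x_{d'}+(n-n')\omega\|\big)_+ .$$

By (12), terms with $n=n'$ vanish unless $d=d'$. These terms therefore sum to $\mu_N$.

A term with $n\ne n'$ is a function of $\omega$ with period $1/|n-n'|$ and mean $4s^2$. Its average over $I$ is at most $4s^2\big(1+1/(h|n-n'|)\big)$. Since $\log N/(hN)\to0$,
$$\frac1h\int_I\int_{\mathbb T}F_\omega^2\,dy\,d\omega\le\mu+\mu^2+o(1).$$
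The Cauchy–Schwarz inequality on $I\times\mathbb T$ now gives
$$\frac1h\int_I|U_\omega|\,d\omega\ge\frac\mu{1+\mu}-o(1).\tag{15}$$

It remains to pass from the whole circle to the short arc $\Gamma_\omega=t(\omega,J)$, whose length is $|\partial_Et|\,h$. Let $\omega\in I\cap\mathcal D$. Take $q\le N/4$ from (D), with $\epsilon=\kappa/2$, so that $qh\to\infty$ uniformly in $\omega$. For every $y$, the arc $\Gamma_\omega$ contains at least $q|\Gamma_\omega|-3$ of the points $y+k\omega$, $0\le k<q$. Therefore
$$\Big|\Gamma_\omega\cap\bigcup_{0\le k<q}(U_\omega+k\omega)\Big|\ge\frac1q\sum_{0\le k<q}|\Gamma_\omega\cap(U_\omega+k\omega)|\ge(1-o(1))\,|\Gamma_\omega|\,|U_\omega|.$$
If $t(\omega,E)$ lies in this union, then (14) holds. So (14) holds for a proportion at least $|U_\omega|-o(1)$ of the energies $E\in J$.

Finally, $p_0$ is a density point of $G$, so $|\mathcal Q\setminus G|=o(h^2)$ and hence $|I\setminus\mathcal D|=o(h)$. Also $|V_N|=o(h^2)$. Combining these facts with Step 3 and (15) proves (10). ∎

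## 8. Proof of Theorem 4

**The region $L>0$.** The Lyapunov exponent is jointly continuous in $(\omega,E)$ at every point with irrational $\omega$ [BJ]. Hence, up to a null set, $\{L>0\}$ is a countable union of sets $P$ of the form considered above.

On each such $P$, the first assertion follows from Theorem 1(a). The second follows from (9) and from Theorem 1(b), on letting $\delta\to\infty$. All the sets $B_N(\sigma)$, as well as $\Sigma_+$, lie in one set of finite measure. So convergence in measure on each $P$ gives convergence in measure on their union.

**The region $L=0$.** By [AK, Theorem A and Remark 1.5], for almost every $(\omega,E)$ with $L=0$ the cocycle is analytically conjugate to a constant rotation. At such a point the transfer matrices satisfy $\|M_n(x,E)\|\le K$ for some $K$ and all $n,x$.

We now use a standard argument; compare [LS]. If $|E'-E|\le\epsilon/N$, expanding the matrix product gives
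$$\|M_n(x,E')-M_n(x,E)\|\le K(e^{K\epsilon}-1)\qquad(n\le N).$$
Let $u_E$ be the solution with $u_E(-1)=0$ and $u_E(0)=1$. Then $|u_E(k)|^2+|u_E(k-1)|^2\ge K^{-2}$ for all $k\ge0$. For $\epsilon$ small in terms of $K$, it follows that
$$\|u_{E'}-u_E\|<\|u_E\|\quad\text{in }\ell^2[0,N-1].$$
So these two vectors are not orthogonal, and $E,E'$ cannot be distinct eigenvalues of $H_N(x,\omega)$.

The eigenvalues are simple, so $(\omega,E)\notin B_N(\epsilon/N)$ for every $N$. In both assertions $N\sigma_N\to0$, and dominated convergence gives $|B_N(\sigma_N)\cap\{L=0\}|\to0$. ∎
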